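\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bM}{\mathbb M}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cS}{\mathcal S}

\title{A short proof of the determinantal formula for nonplanar on-shell forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the determinantal formula for the on-shell form of a top-cell graph of type $(2,n)$, planar or not. The formula is due to Arkani-Hamed, Bourjaily, Cachazo, Postnikov and Trnka, and was recently proved by Lisitsyn, Pratt, Sherman-Bennett and Trnka. An edge count shows that the graph contracts to a union of tripods. The numerator and the denominator then come from wedging the entries of one matrix of one-forms, first by columns and then by rows. The same argument gives the analogous formula for higher $k$, with no hypothesis on the degree of the boundary measurement map.
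\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A bipartite graph $G$ with $n$ marked boundary vertices determines a rational map from a torus of edge weights to a Grassmannian $\Gr_{k,n}$, called boundary measurement. Pushing the invariant volume form of the torus along this map produces the \emph{on-shell form} $\omega_G$. These forms come from the theory of scattering amplitudes \cite{AH16}. For planar graphs they are governed by Postnikov's parametrization of the totally nonnegative Grassmannian \cite{Po}.

Without planarity, the best understood case is that of \emph{top-cell} graphs with $k=2$, whose weights parametrize a dense subset of $\Gr_{2,n}$ with no redundant parameters. Arkani-Hamed, Bourjaily, Cachazo, Postnikov and Trnka found that $\omega_G$ is then a squared determinant divided by a product of Pl\"ucker coordinates \cite[Eq.~(2.15)]{AH15}. The determinant also describes the hypertree divisors of Castravet and Tevelev \cite{CT,Te}. Lisitsyn, Pratt, Sherman-Bennett and Trnka recently defined $\omega_G$ rigorously and proved the formula \cite[Theorem 6.6]{LPST}.

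This paper proves their theorem directly from the definitions. These are recalled in Section~\ref{sec:graphs}, where we regard boundary measurement as the kernel of a weighted adjacency matrix. In Section~\ref{sec:tripods}, one chain of inequalities shows that a top-cell $(2,n)$ graph contracts to a union of $n-2$ tripods. In Section~\ref{sec:formula}, we recover the adjacency matrix $A$ from a point $X$ of the Grassmannian and differentiate the relation $AX^T=0$. The Leibniz rule gives two expressions for one matrix of one-forms. Wedging the first by columns gives the squared determinant, and wedging the second by rows gives $\omega_G$ times the product of Pl\"ucker coordinates. Section~\ref{sec:outlook} runs the same argument for higher $k$.

\vspace{12pt}

\noindent\textbf{Relation to prior work.}
The proof in \cite{LPST} has three main parts. It bounds the degrees of black vertices from above by deforming vector-relation configurations. It factors boundary measurement through a gluing map attached to a decomposition of $G$ into lobes. Finally, it computes the Jacobian of the inverse gluing map on tangent spaces and converts the result to affine charts. We replace the first part by the elementary lower bound on the degrees, we do not need the second, and we replace the third by the Leibniz rule. No result of \cite{LPST} is used.

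Several ideas here are borrowed. The original derivation \cite[Section 2]{AH15} uses a count similar to ours, for trivalent diagrams, and then obtains the determinant by integrating delta functions. The device of differentiating linear constraints and wedging the results is used by He and Zhang \cite[Eqs.~(3.5)--(3.8)]{HZ}, and for a single tripod our calculation is their \cite[Eqs.~(3.1)--(3.2)]{HZ}. Cachazo, Early, Guevara and Mizera \cite[Sections 1 and 2.1]{CEGM} write the formula as a Berezin integral of a product of tripod factors, which they match with the two-forms of \cite{HZ}. These two papers are the closest to our last step. Applying the device to the whole matrix $A$, on an affine chart of the Grassmannian, merges their calculations into one and dispenses with delta functions and Berezin integrals.

The description of boundary measurement by linear relations appears in \cite[Section 14]{La} and, in the nonplanar setting, in \cite[Section 2]{LPST}. Its inversion by Cramer's rule is used in both \cite{AH15} and \cite{LPST}, and goes back to Sturmfels and Zelevinsky \cite{SZ}; see \cite[Section 2]{Ts} for an account. The extension of the formula to higher $k$ first appeared in \cite[Section 7.2]{FGPW}.

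\noindent\textbf{Summary for physics audience:}
Each black vertex of an MHV diagram imposes a three-term relation on the spinors $\lambda$. Differentiating all of them gives $C^\perp\cdot d\lambda=-dC^\perp\cdot\lambda$. The top wedge of the left side is the squared determinant. The top wedge of the right side is the $d\log$ form divided by the three-point Parke--Taylor factors.

\noindent\textbf{LLM Use.}
This paper was written by Claude, a large language model.

\section{Graphs with boundary and their on-shell forms}\label{sec:graphs}

In this section, we set up the objects in the theorem, following \cite{LPST}, and explain how to remove bivalent black vertices. Throughout, $n>k\ge 2$, and on-shell forms are defined up to sign.

\subsection{Edge weights and gauge}

A \emph{type $(k,n)$ graph} is a finite bipartite graph $G$ with black vertices $B$, white vertices $W\sqcup[n]$ and edges $E$, such that
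\[
|B|-|W|=n-k.
\]
The vertices in $[n]=\{1,\dots,n\}$ are \emph{boundary} vertices, and the others are \emph{internal}. A \emph{gauge transformation} of a weighting $x\in(\bC^*)^E$ multiplies the weights of all edges at an internal vertex by a common nonzero scalar. Weightings modulo gauge form a torus $T_G$, and
\begin{equation}\label{eq:dim}
\dim T_G\ \ge\ |E|-|B|-|W|.
\end{equation}
We put $\eta_G=d\log t_1\wedge\dots\wedge d\log t_m$, where $t_1,\dots,t_m$ is a basis of characters of $T_G$. This form is translation invariant, and up to sign it does not depend on the basis.

\subsection{Boundary measurement as a kernel}

Let $K(x)$ be the matrix with rows $B$ and columns $W\sqcup[n]$ whose $(v,w)$ entry is the total weight of the edges joining $v$ to $w$. For any matrix $N$, we write $N^I$ for $N$ with the columns in $I$ deleted. If $I\subset[n]$ has $k$ elements, then $K(x)^I$ is square.

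\begin{definition}
The \emph{boundary measurement map} $\bM^G\colon T_G\dashrightarrow\Gr_{k,n}$ sends $x$ to the projection of $\ker K(x)$ to $\bC^{n}$. It is defined when some $\det K(x)^I$ is nonzero, that is, when the kernel has dimension $k$ and projects injectively.
\end{definition}

Gauge transformations only rescale rows and internal columns of $K(x)$, so they do not affect this projection. The Pl\"ucker coordinates of the kernel of a matrix of full row rank are its signed complementary minors. Hence, up to a factor independent of $I$,
\begin{equation}\label{eq:minors}
p_I\bigl(\bM^G(x)\bigr)=(-1)^{\sum_{i\in I}i}\,\det K(x)^I .
\end{equation}

\begin{rem}
In \cite{LPST}, the graph is drawn in a disk, and the map is defined by \eqref{eq:minors} with the determinant replaced by
\[
D_I(x)=\sum_M(-1)^{\operatorname{cross}(M)}\prod_{e\in M}x_e .
\]
Here $M$ runs over the matchings that cover exactly the vertices outside $I$, and $\operatorname{cross}(M)$ counts crossings. Speyer \cite[Proposition 1.1 and the boundary version following it]{Sp} shows that there are signs $\sigma\in\{\pm1\}^E$ with $D_I(x)=\det K(\sigma x)^I$ for all $I$ and $x$. So the two maps differ by a translation of $T_G$. They therefore give the same top-cell graphs and the same forms in the definition below. Passing to a toric compactification of $T_G$, as \cite{LPST} does, has no effect on a rational form.
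\end{rem}

\subsection{Top-cell graphs and contraction}

\begin{definition}\label{def:top}
A type $(k,n)$ graph $G$ is \emph{top-cell} if
\begin{enumerate}
\item each internal vertex of degree one has a boundary vertex as its neighbor, and
\item $\bM^G$ is dominant and $\dim T_G=k(n-k)$.
\end{enumerate}
If $\bM^G$ is birational, the \emph{on-shell form} $\omega_G=\bM^G_*\eta_G$ is the pullback of $\eta_G$ along the inverse of $\bM^G$.
\end{definition}

\begin{lemma}\label{lem:degenerate}
A top-cell graph has no parallel edges, and no black vertex has all of its neighbors in a $k$-element set $I\subset[n]$.
\end{lemma}

\begin{proof}
If $e,e'$ are parallel, we can vary the gauge invariant $x_e/x_{e'}$ while fixing $x_e+x_{e'}$, and hence $K(x)$. Then $\bM^G$ is not generically finite, contrary to (2). A black vertex with all neighbors in $I$ gives a zero row of $K(x)^I$. Then $p_I$ vanishes on the image of $\bM^G$, again contrary to (2).
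\end{proof}

Let $v$ be a bivalent black vertex of a top-cell graph $G$, with edges $e=vw$ and $e'=vw'$. By Lemma~\ref{lem:degenerate}, $w\ne w'$ and we may take $w$ to be internal. The \emph{contraction} $G'$ is obtained by deleting $v$ and merging $w$ into $w'$.

\begin{lemma}\label{lem:contract}
The graph $G'$ is top-cell of the same type, and there is an isomorphism $T_G\cong T_{G'}$ that identifies $\bM^G$ with $\bM^{G'}$ and $\eta_G$ with $\pm\eta_{G'}$.
\end{lemma}

\begin{proof}
Use the gauge at $v$ and $w$ to set $x_e=1$ and $x_{e'}=-1$. The gauge transformations preserving these values scale $w$ and $w'$ by the same factor, which is $1$ if $w'\in[n]$. On the other edges they act as the gauge transformations of $G'$. This identifies the tori, by a group isomorphism composed with a translation, and so it identifies their forms. Row $v$ of $K(x)z=0$ now says $z_w=z_{w'}$, and after this substitution the other rows are the equations for $G'$. So the maps agree. Condition (1) persists, because the merged vertex, if internal, has degree at least $2+2-2$.
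\end{proof}

\section{The determinantal formula for $k=2$}

In this section, we determine the shape of a top-cell $(2,n)$ graph and then compute its form. By Lemma~\ref{lem:contract}, we may first contract all bivalent black vertices.

\subsection{Reduction to tripods}\label{sec:tripods}

\begin{proposition}\label{prop:tripods}
Let $G$ be a top-cell type $(2,n)$ graph with no bivalent black vertex. Then $W=\emptyset$, and each of the $n-2$ black vertices is joined to exactly three distinct boundary vertices.
\end{proposition}

\begin{proof}
By condition (1), a black vertex of degree at most one has no internal neighbor, so Lemma~\ref{lem:degenerate} rules it out. Thus all black degrees are at least three, and $|E|\ge3|B|$. By \eqref{eq:dim},
\[
2|B|-|W|\ \le\ |E|-|B|-|W|\ \le\ \dim T_G\ =\ 2(n-2)\ =\ 2|B|-2|W|.
\]
Hence $W=\emptyset$ and $|E|=3|B|$, so every black vertex is trivalent. Its neighbors are distinct by Lemma~\ref{lem:degenerate}.
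\end{proof}

\subsection{Proving the formula}\label{sec:formula}

\begin{notation}\label{not:A}
Let $G$ be a top-cell type $(2,n)$ graph, with its bivalent black vertices contracted. Each black vertex has neighbors $a<b<c$ in $[n]$, and $\cS$ is the list of these triples $(abc)$.

Fix any chart $\{p_{ij}\neq0\}$ of $\Gr_{2,n}$. Its points are $2\times n$ matrices $X$ with the identity in columns $i,j$. We write $u_1,\dots,u_n$ for the columns of $X$, and $p_{ab}=\det(u_a,u_b)$. The entries of $Y:=(X^{ij})^T$ are coordinates on the chart, and $dX$ denotes the wedge of their differentials.

Let $A=A(X)$ be the $(n-2)\times n$ matrix whose row $(abc)$ has entries $p_{bc},-p_{ac},p_{ab}$ in columns $a,b,c$, and zeros elsewhere. Cramer's rule gives $p_{bc}u_a-p_{ac}u_b+p_{ab}u_c=0$, that is,
\begin{equation}\label{eq:relation}
AX^T=0 .
\end{equation}
Finally, choose any row $(abc)$, and let $A'$ be $A$ without that row and without columns $a,b,c$.
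\end{notation}

The following is the theorem of \cite{AH15,LPST}.

\begin{theorem}\label{thm:main}
For every top-cell type $(2,n)$ graph $G$, the map $\bM^G$ is birational, and
\[
\omega_G=\pm\frac{(\det A')^2}{\displaystyle\prod_{(abc)\in\cS}p_{ab}\,p_{ac}\,p_{bc}}\;dX .
\]
\end{theorem}

\begin{eg}
For $\cS=\{123,134\}$ we have $\det A'=\pm p_{13}$, and $\omega_G$ is the Parke--Taylor form $\pm dX/(p_{12}p_{23}p_{34}p_{14})$. For the nonplanar graph with $\cS=\{123,256,346,145\}$, removing the row $123$ gives
\[
\det A'=\det\begin{bmatrix}0&-p_{26}&p_{25}\\-p_{36}&0&p_{34}\\-p_{15}&p_{14}&0\end{bmatrix}
=p_{15}p_{26}p_{34}-p_{14}p_{25}p_{36},
\]
in agreement with \cite[Eq.~(2.18)]{AH15}.
\end{eg}

The proof uses one lemma about $A$. Since $W=\emptyset$, a point of $T_G$ is a matrix with the same support as $A$, taken up to rescaling of rows, and $\bM^G$ sends it to its kernel.

\begin{lemma}\label{lem:inverse}
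The map $\bM^G$ is birational with inverse $X\mapsto A(X)$, and $\det A^{ij}=\pm\det A'$.
\end{lemma}

\begin{proof}
By dominance, for generic $x$ the point $X=\bM^G(x)$ has no vanishing Pl\"ucker coordinate. The vectors $u_a,u_b,u_c$ then satisfy only one linear relation up to scale. Row $(abc)$ of $K(x)$ and row $(abc)$ of $A(X)$ are both such relations, so $A(X)$ represents $x$. Thus $X\mapsto A(X)$ is a left inverse of the dominant map $\bM^G$, and hence its birational inverse.

Now \eqref{eq:minors} gives $\det A^I=\pm\delta\, p_I$ for all pairs $I$, with $\delta$ independent of $I$. The only nonzero entry in row $(abc)$ of $A^{ab}$ is $p_{ab}$, in column $c$. Expanding along this row shows that $\delta=\pm\det A'$. Take $I=\{i,j\}$ and use $p_{ij}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r,s,t$ for the nonzero entries $p_{bc},-p_{ac},p_{ab}$ of row $(abc)$. The ratios $r/t$ and $s/t$, over all rows, are a basis of characters of $T_G$. So by Lemma~\ref{lem:inverse},
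\[
\omega_G=\pm\bigwedge_{(abc)\in\cS} d\log\frac rt\wedge d\log\frac st .
\]
Differentiate \eqref{eq:relation} entry by entry. Columns $i,j$ of $X$ are constant, so we obtain
\begin{equation}\label{eq:leibniz}
A^{ij}\,dY=-\,dA\;X^T ,
\end{equation}
an equality of $(n-2)\times2$ matrices of one-forms. We wedge together all entries on each side.

On the left, we go by columns. The entries of a column of $A^{ij}\,dY$ wedge to $\det A^{ij}$ times the wedge of that column of $dY$. There are two columns, so by Lemma~\ref{lem:inverse} the total is $\pm(\det A')^2\,dX$.

On the right, we go by rows. The two entries of row $(abc)$ are the components of $-(u_a\,dr+u_b\,ds+u_c\,dt)$, and they wedge to
\begin{align*}
p_{ab}\,dr\wedge ds+p_{ac}\,dr\wedge dt+p_{bc}\,ds\wedge dt
&=t\,dr\wedge ds-s\,dr\wedge dt+r\,ds\wedge dt\\
&=rst\;d\log\frac rt\wedge d\log\frac st .
\end{align*}
So the total is $\pm\bigl(\prod_{(abc)\in\cS}p_{ab}p_{ac}p_{bc}\bigr)\,\omega_G$. Equating the two totals proves the theorem.
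\end{proof}

\section{Outlook}\label{sec:outlook}

The exponent two in Theorem~\ref{thm:main} is the number of columns in \eqref{eq:leibniz}, and the argument adapts to any $k$. Let $G$ be a top-cell type $(k,n)$ graph in which $W=\emptyset$ and every black vertex has degree $k+1$. By Lemma~\ref{lem:degenerate}, the neighbors of a black vertex form a set $S=\{s_0<\dots<s_k\}\subset[n]$. Let $\cS$ be the list of these sets. Define $X$, $Y$ and $dX$ on a chart $\{p_I\ne0\}$ as in Notation~\ref{not:A}. Row $S$ of $A$ now has entry $r_\ell=(-1)^\ell p_{S\setminus s_\ell}$ in column $s_\ell$, and $A'$ omits one row $S$ and the columns in $S$.

The next statement is \cite[Theorem 7.14]{LPST}, where birationality is a hypothesis.

\begin{theorem}\label{thm:higher}
For $G$ as above, the map $\bM^G$ is birational, and
\[
\omega_G=\pm\frac{(\det A')^k}{\displaystyle\prod_{S\in\cS}\prod_{s\in S}p_{S\setminus s}}\;dX .
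\]
\end{theorem}

\begin{proof}
Cramer's rule gives $AX^T=0$, and $k+1$ vectors spanning $\bC^k$ satisfy only one relation up to scale. So the proof of Lemma~\ref{lem:inverse} applies, with $S\setminus s_k$ in place of $\{a,b\}$. It shows that $X\mapsto A(X)$ inverts $\bM^G$ and that $\det A^I=\pm\det A'$.

Now wedge the entries of $A^I\,dY=-dA\;X^T$. The $k$ columns on the left give $\pm(\det A')^k\,dX$. Row $S$ on the right consists of the components of $-\sum_\ell u_{s_\ell}\,dr_\ell$. Up to sign, these wedge to
\[
\sum_{\ell=0}^k p_{S\setminus s_\ell}\bigwedge_{m\ne\ell}dr_m
=\sum_{\ell=0}^k(-1)^\ell r_\ell\bigwedge_{m\ne\ell}dr_m
=r_0\cdots r_k\bigwedge_{\ell=1}^k d\log\frac{r_\ell}{r_0}.
\]
The wedge over all rows is therefore $\pm\bigl(\prod_{S\in\cS}\prod_{s\in S}p_{S\setminus s}\bigr)\,\omega_G$.
\end{proof}

What does not extend is Proposition~\ref{prop:tripods}. For $k\ge3$, contraction can leave black vertices of degree at most $k$, together with internal white vertices. Boundary measurement may then have degree greater than one, as the type $(3,6)$ example in \cite[Section 2.3]{LPST} shows. We do not obtain a formula in Pl\"ucker coordinates for those graphs.

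\end{document}
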